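\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{pmtheorem}{Poincar\'e--Miranda theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{Fencing In Puppies:\\ A Short Proof for Beacon Routing on Closed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A human and a puppy are confined to a simple closed curve in the plane, and the puppy always runs along the curve to a local minimum of its Euclidean distance to the human. Abrahamsen et al.\ (SoCG 2021) proved that the human can catch the puppy if the curve is smooth and generic, or if it is any simple polygon. We give a short proof of their theorem. Its topological content is one application of the Poincar\'e--Miranda theorem in a three-dimensional box. The same argument serves for both kinds of curve, with no classification of degenerate positions and no perturbation of the curve.
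\end{abstract}

\section{Introduction}

Your puppy has slipped its leash on a winding loop trail that neither of you may leave. It wants to come back, and it is much faster than you, but it has only one idea: run whichever way shortens the straight line to you, and sit down when neither way does. On a twisted trail it may sit down a long way off. Can you always fetch it?

Michael Biro asked an equivalent question at CCCG 2013. Abrahamsen, Erickson, Kostitsyna, L\"offler, Miltzow, Urhausen, Vermeulen, and Viglietta~\cite{chasing} showed that the answer is yes for generic smooth trails and for polygonal ones. They also showed that walking forever in a fixed direction can fail, and that a trail that crosses itself may admit no strategy at all. This paper gives a simpler proof of their theorem.

\subsection{Related work}

The problem grew out of beacon-based routing~\cite{biro}, in which stationary attractors steer a point through a polygon. If the puppy may roam the inside of a polygon while the human stays on the boundary, capture can be impossible~\cite{abel}. Ockenfels, Okamoto, and Schnider~\cite{orthogonal} proved that capture is always possible on a connected plane graph with horizontal and vertical edges. Their proof, like the one for orthogonal polygons in~\cite{chasing}, confines the puppy behind barriers that it will not cross. Both proofs depend on orthogonality.

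The only earlier proof of the general theorem that we know is that of~\cite{chasing}; we refer to its arXiv version. For smooth curves, it decomposes the critical configurations into cycles on a torus, and uses a second, dual diagram to show that exactly two cycles are essential. It then cuts the torus into trapezoids to determine the shape of the sets from which the puppy can be caught on either side. For polygons, it classifies three types of degeneracy, removes the harmful ones by cutting off every corner, and transfers strategies back to the original polygon.

We keep three ideas from~\cite{chasing}: the division of configurations into forward and backward ones, the device of letting the puppy turn on the spot at a vertex, and the key geometric observation that a point on the convex hull must come first or last along any normal line through it. We use none of the lemmas of that paper, and none of the steps in the previous paragraph is needed. Our way of synchronizing two walkers is in the spirit of the mountain climbing problem~\cite{mountain}, and it uses a known trick for deriving parametric fixed-point theorems from ordinary ones; see~\cite{parametric,solan}.

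\subsection{Our results}

We use the rules of~\cite{chasing}. The \emph{track} is a simple closed curve in the plane. The human walks along it at bounded speed and may stop or reverse at will. The puppy is \emph{at rest} if its position is a local minimum, along the track, of the distance to the human. When it is not at rest, the human stands still while the puppy runs in a direction that decreases this distance, until it comes to rest. If both directions qualify, the puppy may pick either one. When the human walks, the puppy follows its local minimum for as long as it can, and then runs again. The human \emph{catches} the puppy when their positions coincide.

A smooth track is \emph{generic} if it is regular and $C^3$ and, for every position of the human, each critical point of the distance (other than the human's own position) has a nonzero second or third derivative. Every track that is generic in the sense of~\cite{chasing} meets this condition. It implies that the second derivative is positive wherever an uncaught puppy rests.

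We prove that \emph{on every generic smooth track and on every simple polygon, the human can catch the puppy in finite time from every starting position} (Corollary~\ref{C:smooth} and Theorem~\ref{T:polygon}).

The idea is as follows. Consider the configurations in which the puppy wants to run backward. One connected region $B$ of these contains the configurations in which the puppy is just ahead of the human. A path in $B$ acts as a moving fence, which herds any puppy behind it to the human. There is a similar region $F$ of forward configurations. If $B$ and $F$ touch, then one of the two fences can be placed beyond the puppy. If they did not touch, then a puppy and two imaginary humans could travel around the track while remaining distinct and collinear. This is impossible, because the middle one could never pass an extreme point of the convex hull.

Section~\ref{S:smooth} records four elementary properties of smooth tracks and proves that $B$ and $F$ touch. Section~\ref{S:fences} turns this fact into a strategy. Section~\ref{S:polygons} checks the same four properties for polygons, and Section~\ref{S:questions} lists some open questions.

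\section{Configurations on smooth tracks}
\label{S:smooth}

\subsection{Four basic properties}

Scale the track to length $1$, and parametrize it by arc length as a $1$-periodic map $\gamma\colon\Real\to\Real^2$. Choose $\gamma(0)$ to be an extreme point of the convex hull of the track. Then
\begin{equation}\label{E:extreme}
\text{$\gamma(0)$ is not in the interior of any segment joining two points of the track.}
\end{equation}

A \emph{configuration} $(x,y)\in\Real^2$ places the human at $h=\gamma(x)$ and the puppy at $p=\gamma(s(y))$. For smooth tracks, $s(y)=y$. For polygons, $s$ will be another continuous nondecreasing function with $s(0)=0$ and $s(y+1)=s(y)+1$; we keep it in the notation so that the proofs apply unchanged. Let $D=\|h-p\|$, and let $u=s(y)-x$ be the puppy's lead along the track. Until the two meet, the chase traces a continuous path in the open strip
\[
\Sigma=\{(x,y) : 0<u<1\},
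\]
on which $0<D\le\min\{u,1-u\}$. All boundaries of subsets of $\Sigma$ are taken relative to $\Sigma$.

For a smooth track, define two continuous functions on $\Sigma$ by
\[
f(x,y)=(h-p)\cdot\gamma'(y)=-D\,\frac{\partial D}{\partial y},
\qquad
\ell(x,y)=\det\bigl(\gamma'(y),\,h-p\bigr).
\]
A configuration is \emph{forward} if $f>0$, \emph{backward} if $f<0$, and \emph{critical} if $f=0$.

\begin{lemma}\label{L:smooth}
For every generic smooth track, there are $\delta\in(0,\frac12)$ and $\e>0$ such that the following hold.
\begin{description}
\item[(P1) Collars.] All configurations with $0<u\le\delta$ are backward, and all configurations with $1-\delta\le u<1$ are forward.
\item[(P2) Endgame.] Once $D\le\e$, the human can catch the puppy.
\item[(P3) Motion.] Suppose $D>\e$. The parameter $y$ does not increase while the configuration is backward, and does not decrease while it is forward. If the puppy is at rest, then the configuration is critical, and $f$ is strictly decreasing in $y$ on some neighborhood of it.
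\item[(P4) Normals.] Let $(x_1,y)$ and $(x_2,y)$ be distinct critical configurations, and let $\ell_i=\ell(x_i,y)$. Then the numbers $0,\ell_1,\ell_2$ are distinct. If their median is $0$, then $y\ne0$. If their median is~$\ell_i$, then $x_i\ne0$.
\end{description}
\end{lemma}

\begin{proof}
Choose $\delta$ so that $\gamma'(t)\cdot\gamma'(y)>0$ whenever $|t-y|\le\delta$. Integrating over $t\in[x,y]$ or over $t\in[y,x+1]$ gives (P1).

The track is simple, so by compactness $D$ has a positive minimum over $\delta\le u\le1-\delta$. Let $\e$ be smaller than this minimum. By (P1), no configuration in $\Sigma$ with $D\le\e$ is critical. So if the human stops when $D\le\e$, the puppy runs all the way to the human. This proves (P2).

Property (P3) restates the rules, together with the fact that $\partial f/\partial y=-D\,\partial^2D/\partial y^2<0$ when the puppy is at rest.

In a critical configuration the human lies on the normal line at $p$, and $\ell$ is a coordinate along that line with origin $p$. Thus (P4) follows from the simplicity of the track and~\eqref{E:extreme}.
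\end{proof}

From here to the end of Section~\ref{S:fences}, we use only (P1)--(P4) and the continuity of $f$ and $\ell$.

\subsection{Two regions that touch}

The pair $(y,u)$ is a system of coordinates on $\Sigma$, so both collars in (P1) are connected. Let $B$ be the component of the set of backward configurations that contains the collar $u\le\delta$. Let $F$ be the component of the set of forward configurations that contains the collar $u\ge1-\delta$. Both sets are open, and every point of $\partial B$ or $\partial F$ is critical.

We need the following classical form of Brouwer's fixed-point theorem~\cite{miranda,kulpa}.

\begin{pmtheorem}
Let $g_0,\dots,g_k$ be continuous real functions on a box $[a_0,b_0]\times\dots\times[a_k,b_k]$. Suppose that, for each $i$, we have $g_i\le0$ on the face where coordinate $i$ equals $a_i$, and $g_i\ge0$ on the face where it equals $b_i$. Then $g_0,\dots,g_k$ have a common zero.
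\end{pmtheorem}

\begin{lemma}\label{L:touch}
The boundaries $\partial B$ and $\partial F$ intersect.
\end{lemma}

\begin{proof}
Suppose they do not. A point $z=(y,u_1,u_2)$ of the box $Q=[0,1]\times[\delta,1-\delta]^2$ describes one puppy and two humans, through the configurations $c_i=(x_i,y)$ with $x_i=s(y)-u_i$. Consider the compact set
\[
T=\{z\in Q : c_1\in\partial B \text{ and } c_2\in\partial F\}.
\]
On $T$, the configurations $c_1$ and $c_2$ are critical and distinct. By (P4), the numbers $0,\ell(c_1),\ell(c_2)$ are distinct, so their order is locally constant on $T$. Let $m(z)$ be the parameter of whoever is in the middle: $m=y$, $x_1$, or $x_2$, according as the median is $0$, $\ell(c_1)$, or $\ell(c_2)$. Then $m$ is continuous on $T$, and by (P4) it never vanishes. Because $s(0)=0$ and $s(1)=1$, we have $m\le0$ when $y=0$ and $m>0$ when $y=1$. Hence
\[
X=\{z\in Q: y=0\}\cup\{z\in T: m<0\}
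\quad\text{and}\quad
Y=\{z\in Q: y=1\}\cup\{z\in T: m>0\}
\]
are disjoint compact sets that cover $T$. Define continuous functions on $Q$ by
\begin{align*}
g_0&=\dist(z,X)-\dist(z,Y),\\
g_1&=\dist(c_1,B)-\dist(c_1,\Sigma\setminus B),\\
g_2&=\dist(c_2,\Sigma\setminus F)-\dist(c_2,F).
\end{align*}
We have $g_0<0$ when $y=0$ and $g_0>0$ when $y=1$. For $i=1,2$, property (P1) gives $g_i\le0$ when $u_i=\delta$ and $g_i\ge0$ when $u_i=1-\delta$. So the three functions have a common zero $z$. The equations $g_1=g_2=0$ say that $z\in T$. But then $z$ lies in exactly one of $X$ and $Y$, so $g_0(z)\ne0$, a contradiction.
\end{proof}

\section{Fence strategies}
\label{S:fences}

By (P2), the human can switch to the endgame as soon as $D\le\e$. We therefore assume throughout this section that this has not yet happened, so that (P3) applies. Each argument below has a mirror image, obtained by exchanging backward with forward, $B$ with $F$, and $u$ with $1-u$, and by reversing the order of the $y$-values.

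\begin{lemma}\label{L:still}
Let $I$ be an interval such that $I\times\{y'\}$ consists of backward configurations. If $y<y'$ initially, then $y<y'$ for as long as $x$ stays in $I$.
\end{lemma}

\begin{proof}
Otherwise, consider the first moment at which $y=y'$. The configuration is then backward, so by continuity it was also backward on a final stretch of the path leading there. By (P3), $y$ did not increase on that stretch, which is absurd.
\end{proof}

\begin{lemma}\label{L:fence}
Suppose the puppy is at rest in configuration $(x,y)$, and $(x,y')\in B$ for some $y'>y$. Then the human can catch the puppy.
\end{lemma}

\begin{proof}
The set $B$ is open and connected, and it contains the collar $u\le\delta$. So it contains a path of finitely many horizontal and vertical segments from $(x,y')$ to a configuration with $u\le\e$. Move a marker, the \emph{fence}, along this path. On each horizontal segment, the human walks so as to have the same $x$-coordinate as the fence, and then waits for the puppy to come to rest. On each vertical segment, only the fence moves.

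The puppy's $y$-coordinate remains smaller than that of the fence. On horizontal segments this is Lemma~\ref{L:still}. On vertical segments, the fence visits only backward configurations, so it cannot reach the critical configuration in which the puppy rests. At the end of the path, the puppy's lead is therefore at most $\e$. Thus $D\le\e$, and (P2) applies.
\end{proof}

\begin{theorem}\label{T:catch}
If \textup{(P1)--(P4)} hold, then the human can catch the puppy in finite time from any starting position.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:touch}, there is a configuration $(x^*,y^*)\in\partial B\cap\partial F$. The human walks to $\gamma(x^*)$ and lets the puppy come to rest, say in configuration $(x^*,y_0)\in\Sigma$. We assume that $y_0\le y^*$ and use $B$; the other case is the mirror image and uses $F$.

By (P3), there are $\eta>0$ and an open interval $I\ni x^*$ such that $f$ is strictly decreasing in $y$ on the rectangle $I\times[y_0-\eta,y_0+\eta]\subset\Sigma$. Since $f(x^*,y_0)=0$, we can shrink $I$ so that the whole top side $I\times\{y_0+\eta\}$ is backward.

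Because $(x^*,y^*)\in\partial B$, there is a configuration $(x_1,y_1)\in B$ with $x_1\in I$ and $y_1>y_0-\eta$. If it lies in the rectangle, slide it up to the top side; this only decreases $f$, so it stays in $B$. Thus we may assume that $y_1\ge y_0+\eta$.

The human now walks within $I$ to $x_1$. By Lemma~\ref{L:still}, the puppy comes to rest with $y<y_0+\eta\le y_1$, and Lemma~\ref{L:fence} finishes the chase. The whole strategy consists of finitely many walks of finite length.
\end{proof}

\begin{corollary}\label{C:smooth}
On every generic smooth track, the human can catch the puppy in finite time from any starting position.
\end{corollary}

\section{Polygonal tracks}
\label{S:polygons}

Now let the track be an arbitrary simple polygon. We only have to define $s$, $f$, and $\ell$ so that (P1)--(P4) hold.

Let $v_0=\gamma(0),v_1,\dots,v_{n-1}$ be the vertices in order, omitting those with a straight angle. Let $e_i$ be the closed edge from $v_i$ to $v_{i+1}$, and let $t_i$ be its unit direction; indices are taken modulo~$n$. The vectors $t_{i-1}$ and $t_i$ are linearly independent. Fix $\e>0$ smaller than the distance between any two disjoint features (vertices or edges) of the polygon.

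\begin{lemma}\label{L:endgame}
Once $D\le\e$, the human can catch the puppy.
\end{lemma}

\begin{proof}
The human stops and lets the puppy come to rest, which does not increase $D$. Suppose $D>0$. No edge contains both of them, since the puppy would run along that edge. By the choice of $\e$, the puppy is therefore not at a vertex, and the two lie on edges with a common vertex $v$. The puppy rests at the foot of the perpendicular from the human to its edge. As the human walks straight to $v$, this foot slides along the edge to $v$, and the puppy follows it.
\end{proof}

\subsection{Turning at vertices}

As in~\cite{chasing}, we give the puppy a heading $\theta(y)$ that turns while the puppy stays at a vertex. Divide the $y$-axis, with period $1$, into closed intervals that correspond alternately to the vertices and the edges. Make $y=0$ the midpoint of an interval of $v_0$, with $s(0)=0$.
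\begin{itemize}
\item On the interval of $e_i$, the function $s$ increases linearly so that $p=\gamma(s(y))$ traverses $e_i$, and $\theta(y)=t_i$.
\item On the interval of $v_i$, the function $s$ is constant with $p=v_i$, and $\theta(y)$ interpolates linearly from $t_{i-1}$ to $t_i$.
\end{itemize}
Let $f_0(x,y)=(h-p)\cdot\theta(y)$. We start following the chase when the puppy first comes to rest.

\begin{lemma}\label{L:motion}
The puppy's motion can be described by a continuous parameter $y$ that satisfies \textup{(P3)} with $f_0$ in place of $f$.
\end{lemma}

\begin{proof}
On an edge interval, $f_0$ is strictly decreasing in $y$, and its sign governs the puppy just as on a smooth track. It remains to choose $y$ when the puppy is at a vertex $v_i\ne h$. On the interval of $v_i$, the function $f_0$ varies linearly from $a=(h-v_i)\cdot t_{i-1}$ to $b=(h-v_i)\cdot t_i$, and these two numbers are not both zero.

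The puppy rests at $v_i$ exactly when $a\ge0\ge b$. In that case $a>b$, so $f_0$ is strictly decreasing on the interval, for this and all nearby positions of the human. We let $y$ be its unique zero there, which depends continuously on $h$. A resting puppy can leave along $e_i$ only when $b=0$, and then $y$ is already at the correct end of the interval.

A puppy that arrives along $e_{i-1}$ has $a\ge0$. If $b\le0$, it stops, and we increase $y$ to the zero just described. If $b>0$, it runs on along $e_i$, and we increase $y$ through the whole interval. In both cases $f_0\ge0$ while $y$ increases. Departures along $e_{i-1}$ and arrivals along $e_i$ are symmetric.
\end{proof}

\subsection{Bent normals}

The function $f_0$ violates (P1) near a vertex whose angle is not obtuse. However, (P3) says nothing about configurations with $D\le\e$, so we are free to redefine the function there. We do so by bending each normal line near the puppy.

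Let $\tau(y)=\frac12(t_{i-1}+t_i)$ on the interval of $v_i$, and extend $\tau$ linearly over each edge interval. Since $1+t_{i-1}\cdot t_i>0$ for all $i$,
\begin{equation}\label{E:tau}
\tau(y)\cdot t_j>0\quad\text{for every edge $e_j$ that contains $\gamma(s(y))$.}
\end{equation}
In particular, $\tau(y)\cdot\theta(y)>0$. For $r\ge0$, let
\[
w(y,r)=\lambda\,\theta(y)+(1-\lambda)\,\tau(y),\qquad\text{where }\lambda=\min\{r/\e,\,1\}.
\]
This vector is never zero, because its inner product with $\tau(y)$ is positive. Writing $w=w(y,D)$, define the continuous functions
\[
f(x,y)=(h-p)\cdot w,\qquad \ell(x,y)=\det(w,\,h-p)\,/\,\|w\|.
\]

\begin{lemma}\label{L:polygon}
These functions satisfy \textup{(P1)--(P4)}.
\end{lemma}

\begin{proof}
Property (P2) is Lemma~\ref{L:endgame}. Property (P3) follows from Lemma~\ref{L:motion}, because $f=f_0$ wherever $D>\e$.

For (P1), suppose there is a sequence of configurations with $u\to0$ and $f\ge0$. By periodicity and compactness, we may assume that $y\to\bar y$; then $w\to\tau(\bar y)$. Eventually the short arc from $h$ forward to $p$ uses only edges that contain $\gamma(s(\bar y))$, so $p-h$ is a nonzero nonnegative combination of their directions. By~\eqref{E:tau}, eventually $f<0$, a contradiction. The other collar is symmetric.

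For (P4), let $N(y,r)$ be the unit vector obtained by turning $w(y,r)$ a quarter turn counterclockwise. In a critical configuration, $|\ell|=D>0$ and
\begin{equation}\label{E:normal}
h=p+\ell\,N(y,|\ell|).
\end{equation}
Thus $y$ and $\ell$ determine $h$, and hence $x$. It follows that $0,\ell_1,\ell_2$ are distinct.

Suppose $y=0$. Since $\theta(0)=\tau(0)$, the vector $N(0,r)$ does not depend on $r$. So~\eqref{E:normal} describes a straight line through $\gamma(0)$, and by~\eqref{E:extreme} the median is not $0$.

Finally, suppose $x_i=0$, so that this human stands at $v_0$. If $|\ell_i|\le\e$, then $p$ lies in the interior of an edge $e_j$ incident to $v_0$. In that case $h-p$ is a nonzero multiple of $t_j$, while $\theta(y)=t_j$ and~\eqref{E:tau} give $w\cdot t_j>0$; so the configuration is not critical. Hence $|\ell_i|>\e$. For $r\ge\e$ the vector $N(y,r)$ does not depend on $r$. If $\ell_i$ were the median, then~\eqref{E:normal} would place $\gamma(0)$ in the interior of the segment from $p$ to the other human, contradicting~\eqref{E:extreme}.
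\end{proof}

Lemma~\ref{L:polygon} and Theorem~\ref{T:catch} together give the second half of the result.

\begin{theorem}\label{T:polygon}
On every simple polygon, the human can catch the puppy in finite time from any starting position.
\end{theorem}

\section{Further questions}

Our fence follows an arbitrary path in $B$ or $F$, so the human may have to reverse many times. Abrahamsen et al.~\cite{chasing} conjectured that one of the two directions always succeeds without any reversal. Can the fence be chosen so as to bound the number of reversals?

Ockenfels, Okamoto, and Schnider~\cite{orthogonal} conjectured that the puppy can be caught on every connected straight-line plane graph, a question also raised in~\cite{chasing}. On a graph, a single point no longer fences the puppy in. Is there an analogue of Lemma~\ref{L:touch} for several fences at once?

\end{document}
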